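\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\Roots}{\mathfrak{R}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\sconn}{\mathrm{sc}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\Diag}{\mathrm{D}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
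\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\title[Flatness of fixed points]{Flatness of fixed points for completely reducible actions on reductive group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the fixed points of a group acting on a reductive group scheme are flat, assuming only that the action is completely reducible on geometric fibers. Over a reduced base the answer depends on two numerical invariants of the fibers; we show that for arbitrary actions no fiberwise criterion exists. We make the criterion explicit when the fibers have stable Borel pairs, and we characterize the finite group actions all of whose subgroups have flat fixed points with reductive fibers.
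\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

Let an abstract group $A$ act on a reductive group scheme $\bG$ over a scheme $S$. When $A$ preserves a pinning, Achar, Louren\c co, Richarz and Riche proved in \cite[Theorem~1.1]{alrr} that $\bG^A$ is flat over $S$ and that the reduced neutral components of its fibers are reductive. They also determined when $\bG^A$ is smooth and when its fibers are connected. Without a pinning flatness often fails, and the purpose of this paper is to decide when it holds. We impose no condition on the residual characteristics, and we do not assume that any structure is preserved over $S$ itself.

\subsection{Statement}
\label{ss:statement}

The base $S$ is locally noetherian. (Pinned actions come from $\Z$ by base change, so they are covered.) Fix $s\in S$. A scheme of finite type over $S$ is \emph{flat above $s$} if it is flat at all points of its fiber over $s$. This can be tested on a \emph{chart} at $s$, by which we mean a complete noetherian local ring $(R,\fm)$ with algebraically closed residue field $k$, together with a flat local homomorphism $\cO_{S,s}\to R$. Charts exist by \cite[$0_{\mathrm{III}}$, 10.3.1]{ega}. To \emph{enlarge} $R$ is to replace it by a complete noetherian local ring, flat and local over $R$, with the same residue field. We write $p$ for the characteristic exponent of $k$, and we say that $\bG^A$ has \emph{reductive fiber} at $s$ if $(\bG_k^A)^\circ_\red$ is reductive.

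Following Serre (see \cite{bmr}), the action on $\bG_k$ is \emph{completely reducible} if every $A$-stable parabolic subgroup has an $A$-stable Levi factor. This holds if $A$ preserves a Borel pair, or is finite of order prime to $p$. A \emph{stable pair} is a pair $(\bP^+,\bP^-)$ of opposite $A$-stable parabolic subgroups. To it we attach
\[
\bL=\bP^+\cap\bP^-,\qquad \bW(\bL)=\mathrm{N}_\bG(\bL)^A/\mathrm{Z}(\bL)^A.
\]
A stable pair of $\bG_k$ is \emph{minimal} if $\bL$ is the centralizer of a maximal torus of $\bG_k^A$. Let $\Par$ be the projective $S$-scheme of parabolic subgroups of $\bG$. For a completely reducible action on $\bG_k$ we set
\begin{align*}
h(s)&=\text{the Hilbert polynomial of $\Par^A_k$ for the anticanonical bundle of $\Par_k$},\\
w(s)&=\text{the order of the finite group scheme $\bW(\bL)$, for a minimal pair of $\bG_k$}.
\end{align*}

\begin{thm}
\label{thm:cr}
\leavevmode
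\begin{enumerate}
\item\label{it:cr-1}
Assume that the action on $\bG_k$ is completely reducible. Then $\bG^A$ is flat above $s$ iff $\Par^A$ is flat above $s$ and $\bW(\bL)$ is flat over $R$. Here $\bL$ comes from any stable pair of $\bG_R$ lifting a minimal pair of $\bG_k$. The first condition ensures that such lifts exist after enlarging $R$, and $\bW(\bL)$ is always finite over $R$.
\item\label{it:cr-2}
Assume that $S$ is reduced and that the action is completely reducible on all geometric fibers. Then $\bG^A$ is flat over $S$ iff the functions $h$ and $w$ are locally constant.
\item\label{it:cr-3}
For arbitrary actions, flatness is not determined by the fibers. There are two actions on $\mathrm{PGL}_4\times\mathrm{PGL}_4$ over $\mathbb{C}[\![\pi]\!]$, isomorphic over the generic point and over the closed point, of which exactly one has flat fixed points.
\end{enumerate}
\end{thm}

When there is a stable Borel pair, the criterion becomes a condition on finitely many characters. Suppose that $A$ preserves a Borel pair $(\bB,\bT)$ of $\bG_R$, with character lattice $M$, root system $\Roots$ and Weyl group $W$. The stabilizer $A_\alpha$ of a root $\alpha$ acts on the root space by a character $\chi_\alpha:A_\alpha\to R^\times$. To $w\in W^A$ we attach in \S\ref{ss:normalizer} an explicit $R^\times$-valued character $\psi_w$, the obstruction to lifting $w$ to an $A$-fixed point. An $R^\times$-valued character is \emph{rigid} if it is either trivial, or nontrivial modulo $\fm$. A root is \emph{special} if it has the form $\alpha+a\alpha$ with $\alpha\in\Roots$ and $a\in A$, and it is \emph{exempt} if moreover $\chi_\alpha=1$. Finally, any action is called \emph{exceptional} at $s$ if $p=2$ and some element of $A$ induces an outer automorphism of a simple factor of type $\mathsf{A}_{2n}$ of $\bG_{\ad,k}$.

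\begin{thm}
\label{thm:qss}
Assume that $A$ preserves a Borel pair $(\bB_k,\bT_k)$ of $\bG_k$.
\begin{enumerate}
\item\label{it:qss-1}
The group scheme $\bG^A$ is flat above $s$ iff, after enlarging $R$:
\begin{enumerate}
\item[(a)] $(\bB_k,\bT_k)$ lifts to an $A$-stable Borel pair of $\bG_R$;
\item[(b)] $\chi_\alpha$ is rigid for every root $\alpha$ which is not exempt;
\item[(c)] $\psi_w$ is rigid for every $w\in W^A$.
\end{enumerate}
Any lift may be used in {\rm(b)} and {\rm(c)}. If the action is not exceptional, {\rm(a)} and {\rm(b)} together are equivalent to the freeness of the module of coinvariants $(\Lie(\bG_{\ad,R})^*)_A$.
\item\label{it:qss-2}
It is smooth above $s$ iff it is flat above $s$, the torsion of $M_A$ has order prime to $p$, and either $p\neq2$ or no root is exempt.
\item\label{it:qss-3}
The fiber $\bG_k^A$ is connected iff the torsion of $M_A$ is a $p$-group and the following holds, with characters computed in $\bG_k$: every $w\in W^A$ with $\psi_w=1$ is a product of reflections $w_\alpha$ (see \S\ref{ss:root-subgroups}) attached to positive roots with $\chi_\alpha=1$.
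\end{enumerate}
\end{thm}

In particular the flatness theorem of \cite{alrr} has a converse: if $A$ preserves a pinning of $\bG_k$ and $\bG^A$ is flat above $s$, then $A$ preserves a pinning over a chart (Corollary~\ref{cor:converse}).

The conclusions of \cite{alrr} hold for all subgroups of $A$ at once. Our last result finds the exact range of this phenomenon, with no hypothesis on the fibers.

\begin{thm}
\label{thm:finite}
Assume that $A$ acts on $\bG_\ad$ through a finite quotient $\bar A$.
\begin{enumerate}
\item\label{it:fin-1}
The following conditions are equivalent:
\begin{enumerate}
\item[(i)] over some chart at $s$, each element of $\bar A$ of $p$-power order preserves a pinning of $\bG_\ad$, which may depend on the element;
\item[(ii)] for each $a\in A$, $\bG^{a}$ is flat above $s$ and has reductive fiber at $s$.
\end{enumerate}
\item\label{it:fin-2}
If they hold and the action is not exceptional, then $\bG^A$ is flat above $s$ and has reductive fiber. It is smooth above $s$ iff the torsion of $X^*(\mathrm{Z}(\bL))_A$ has order prime to $p$, where $\bL$ comes from a minimal pair of $\bG_k$.
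\item\label{it:fin-3}
If they hold and the action is exceptional, then $\bG^A$ is flat above $s$, resp.\ has reductive fiber, iff each exceptional factor satisfies the condition {\rm(F)}, resp.\ {\rm(R)}, on bilinear forms given in \S\ref{ss:exceptional}.
\end{enumerate}
\end{thm}

Condition (i) is automatic for pinned actions, and vacuous when $|\bar A|$ is prime to $p$.

Here is how these statements relate to earlier work. Over a field, fixed points of actions preserving a Borel pair were studied by Steinberg \cite{steinberg}, Digne--Michel \cite{dm} and Adler--Lansky \cite{al}, and those of groups of order prime to $p$ by Prasad--Yu \cite{py}. The most complete results are those of Adler--Lansky--Spice \cite{als}. They treat smoothness, rationality over imperfect fields (which we do not address), and actions in which each element preserves a Borel pair. Our assertions about a single fiber are close to these works, and the novelty of this paper lies in the assertions about flatness.

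Over a base, the flatness results known to us are sufficient conditions. Besides pinned actions, they concern finite groups of invertible order (\cite[Appendix~A]{dhkm}, \cite[Corollary~3.7]{bct}), centralizers of a single section with purity properties over a reduced base of good characteristic \cite[Theorem~1.1]{cotner1}, and twisted centralizers of regular elements \cite[\S3.1]{cotner2}. The last two results apply to some actions which are not completely reducible, and are not contained in ours. For such actions we obtain only the structural criterion of Proposition~\ref{prop:general}.

\subsection{Outline of the proof}

If $\bG^A$ is flat, then cocharacters of its fiber lift, a phenomenon due in greater generality to Romagny \cite{romagny}. So flatness itself produces stable parabolic subgroups over a chart. As in \cite{alrr} we then use a big cell, but this cell no longer meets all components of $\bG^A_k$. The unipotent factors of the cell are controlled by $\Par^A$, and the missing components by $\bW(\bL)$. The finiteness of $\bW(\bL)$ comes from the Cartan decomposition; see \cite{ahh} for the role of this decomposition in properness arguments. Theorem~\ref{thm:finite} is deduced from \cite{alrr} by averaging over the cosets of a Sylow subgroup, except in type $\mathsf{A}_{2n}$.

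\subsection{Contents}

Section~\ref{sec:fixed} applies to arbitrary actions. Sections~\ref{sec:cr}, \ref{sec:qss} and~\ref{sec:finite} prove Theorems~\ref{thm:cr}\eqref{it:cr-1}--\eqref{it:cr-2}, \ref{thm:qss} and~\ref{thm:finite} respectively. Section~\ref{sec:complements} contains examples and the proof of Theorem~\ref{thm:cr}\eqref{it:cr-3}.

\section{Fixed points and flatness}
\label{sec:fixed}

\subsection{Conventions}

Unless stated otherwise, from now on $S=\Spec R$, where $(R,\fm)$ is complete noetherian local with algebraically closed residue field $k$, and $s$ is the closed point. Flatness above $s$ can be tested at $k$-points, and flatness at a $k$-point is unaffected by enlarging $R$.

The fixed points of $A$ on a separated scheme form a closed subscheme. Their formation commutes with base change, products and equivariant open immersions. For a diagonalizable group we have $\Diag(M)^A=\Diag(M_A)$. This group is flat, and it is smooth iff the torsion of $M_A$ has order prime to $p$; see \cite[\S\S2.1--2.2]{alrr}. If $A$ permutes the factors of a product transitively, its fixed points identify with those of the stabilizer of one factor on that factor.

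\begin{lem}
\label{lem:flat}
Let $X$, $Y$ be $R$-schemes of finite type, $x\in X(k)$ and $y\in Y(k)$.
\begin{enumerate}
\item\label{it:flat-1} If $X$ is flat at $x$, then $x$ lifts to $X(R)$ after enlarging $R$.
\item\label{it:flat-2} $X\times Y$ is flat at $(x,y)$ iff $X$ is flat at $x$ and $Y$ is flat at $y$.
\item\label{it:flat-3} Let $\bH$ be an $R$-group scheme of finite type which is flat at $1$. Then $\bH$ is flat at $g\in\bH(k)$ iff $g$ lifts after enlarging $R$. These points form a union of connected components of $\bH(k)$.
\end{enumerate}
\end{lem}

\begin{proof}
For \eqref{it:flat-1}, replace $R$ by $\widehat{\cO}_{X,x}$. In \eqref{it:flat-2}, if the product is flat at $(x,y)$ we may lift this point to a section. Then $\cO_{X,x}$ and $\cO_{Y,y}$ are retracts of the flat algebra $\cO_{X\times Y,(x,y)}$. The converse is clear. In \eqref{it:flat-3}, translation by a lift of $g$ shows that $\bH$ is flat at $g$, and more generally at $gg'$ whenever it is flat at $g'$. The flat $k$-points therefore form a subgroup, which is open.
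\end{proof}

\subsection{Lifting cocharacters}

For a flat group scheme the next lemma is a special case of \cite[Corollary~4.4.2]{romagny}. We need it assuming flatness only at $1$.

\begin{lem}
\label{lem:lift}
Let $\bH$ be a closed subgroup scheme of a reductive group $\bG$, flat at $1$. After enlarging $R$, any cocharacter of $\bH_k$ lifts to a cocharacter of $\bH$.
\end{lem}

\begin{proof}
The group $\bG$ is split and $\bG(R)\to\bG(k)$ is onto, so the cocharacter lifts to some $\mu:\Gm\to\bG$. Let $Y\subset\bG$ be the closed subscheme of points $g$ such that $g^{-1}\mu g$ factors through $\bH$. Then $1\in Y(k)$, and by Lemma~\ref{lem:flat}\eqref{it:flat-1} it suffices to show that $Y$ is flat at $1$. By the local criterion for flatness we may assume that $R$ is artinian.

Now $\bH^\circ$ is open and closed in $\bH$, and flat by Lemma~\ref{lem:flat}\eqref{it:flat-3}. By \cite[VI$_{\mathrm A}$, 3.2]{sga3} the quotient $X=\bG/\bH^\circ$ is a separated scheme of finite type, and $\bG\to X$ is faithfully flat. Hence $X$ is smooth \cite[IV, 17.7.7]{ega}. The fixed points $X^\mu$ of $\Gm$ on $X$ are then smooth \cite[Proposition~A.8.10]{cgp}. Since $Y$ is the preimage of $X^\mu$ in $\bG$, it is flat.
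\end{proof}

\subsection{Fixed points in the big cell}
\label{ss:big-cell}

A cocharacter $\lambda$ of $\bG^A$ defines a stable pair $(\bP(\lambda),\bP(-\lambda))$, whose Levi subgroup is the centralizer of $\lambda$. Every stable pair arises in this way. Indeed, choose a maximal torus of $\bL$, and let $\lambda$ be the sum of the coroots of the roots in the unipotent radical of $\bP^+$. This cocharacter is central in $\bL$, hence independent of the torus, hence fixed by $A$.

A general cocharacter of a maximal torus of $\bG_k^A$ defines a minimal pair. The Levi subgroups of minimal pairs are conjugate under $\bG^A(k)$, since maximal tori are.

Given a stable pair, we write $\bU^\pm$ for the unipotent radical of $\bP^\pm$ and $\bN$ for the normalizer of $\bL$. The latter is a finite disjoint union of cosets $\bL n$ with $n\in\bN(R)$; see \cite[XXII, 5.10.2]{sga3}.

\begin{prop}
\label{prop:general}
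Consider an arbitrary action of $A$ on $\bG$.
\begin{enumerate}
\item\label{it:gen-1} If $\bG^A$ is flat at $1$, every stable pair of $\bG_k$ lifts to a stable pair of $\bG$ after enlarging $R$.
\item\label{it:gen-2} For any stable pair of $\bG$, the group $\bG^A$ is flat at $1$ iff $(\bU^-)^A$, $(\bU^+)^A$ and $\bL^A$ are. If $(\bU^\pm)^A$ is flat at $1$, it is flat above $s$.
\item\label{it:gen-3} For any stable pair of $\bG$ with minimal closed fiber, $\bG^A$ is flat above $s$ iff $(\bU^-)^A$, $(\bU^+)^A$ and $\bN^A$ are.
\end{enumerate}
\end{prop}

\begin{proof}
Part \eqref{it:gen-1} follows from Lemma~\ref{lem:lift} and the discussion above. The product map $\bU^-\times\bU^+\times\bN\to\bG$ is $A$-equivariant, and it is an open immersion on each $\bU^-\times\bU^+\times\bL n$. Hence
\begin{equation}
\label{eq:cell}
(\bU^-)^A\times(\bU^+)^A\times\bN^A\to\bG^A
\end{equation}
is locally on its source an open immersion. The groups $(\bU^\pm_k)^A$ are connected, because $\pm\lambda$ contracts them. Lemma~\ref{lem:flat} now gives \eqref{it:gen-2}, and the ``only if'' part of \eqref{it:gen-3}.

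Conversely, if the source of \eqref{eq:cell} is flat above $s$, then $\bG^A$ is flat at all points of $\bN^A(k)$. Write $\bL_k$ as the centralizer of a maximal torus $\bQ$ of $\bG_k^A$. The normalizer of $\bQ$ in $\bG^A(k)$ lies in $\bN^A(k)$. By conjugacy of maximal tori it meets every component of $\bG_k^A$. We conclude by Lemma~\ref{lem:flat}\eqref{it:flat-3}.
\end{proof}

\section{Completely reducible actions}
\label{sec:cr}

\subsection{Finiteness}

We say that $A$ acts \emph{irreducibly} on a reductive group over an algebraically closed field if it stabilizes no proper parabolic subgroup.

\begin{lem}
\label{lem:irreducible}
Consider a stable pair of $\bG_k$. If $A$ acts irreducibly on $\bL$, the pair is minimal. The converse holds if the action on $\bG_k$ is completely reducible.
\end{lem}

\begin{proof}
Let $\lambda$ define the pair, and let $\bQ$ be a maximal torus of $\bG_k^A$ containing its image. Then $\bQ\subset\bL$. If $A$ acts irreducibly on $\bL$, every cocharacter of $\bQ$ is central in $\bL$, so $\bL$ is the centralizer of $\bQ$.

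Conversely, let $\bP'$ be a proper $A$-stable parabolic subgroup of $\bL$. By complete reducibility $\bP'\bU^+$ has an $A$-stable Levi factor $\bL'$, and $\dim\bL'<\dim\bL$. By \S\ref{ss:big-cell}, $\bL'$ is the centralizer of a cocharacter of $\bG_k^A$, so it contains the centralizer of a maximal torus of $\bG^A_k$. Thus the given pair is not minimal.
\end{proof}

For a stable pair of $\bG$, the group $\mathrm{Z}(\bL)^A$ is diagonalizable. Therefore $\bW(\bL)$ is an affine group scheme of finite type, its formation commutes with base change, and $\bN^A\to\bW(\bL)$ is faithfully flat \cite[VIII, \S5]{sga3}.

\begin{prop}
\label{prop:finite}
Consider a stable pair of $\bG$ such that $A$ acts irreducibly on $\bL_k$. Then $A$ acts irreducibly on all geometric fibers of $\bL$, and $\bW(\bL)$ is finite over $R$.
\end{prop}

\begin{proof}
The scheme of proper $A$-stable parabolic subgroups of $\bL$ is projective over $R$ with empty closed fiber, so it is empty. This is the first claim.

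For the second it suffices to check the valuative criterion of properness, and we may extend the valuation ring. So let $\cO$ be a complete discrete valuation ring over $R$ with algebraically closed residue field, uniformizer $\pi$ and fraction field $K$. Given $g\in\bN^A(K)$, we must show that $g\in\mathrm{Z}(\bL)^A(K)\cdot\bN^A(\cO)$.

By the Cartan decomposition of $\bL(K)$ we can write $g=\mu(\pi)n$, with $\mu$ a cocharacter of $\bL_\cO$ and $n\in\bN(\cO)$. Let $\fl=\bigoplus_i\fl_i$ be the weight decomposition of $\Lie(\bL_\cO)$ under $\mu$. As $g$ is fixed by $A$, the lattice $\Ad(g)\fl=\bigoplus_i\pi^i\fl_i$ is $A$-stable. Hence so is the image of $\fl\cap\Ad(g)\fl$ in $\fl/\pi\fl$. This image is $\bigoplus_{i\le0}\fl_i/\pi\fl_i$, the Lie algebra of the parabolic subgroup defined by $-\mu$ in the closed fiber of $\bL_\cO$. A parabolic subgroup is determined by its Lie algebra, so irreducibility forces $\fl=\fl_0$. Thus $\mu$ is central in $\bL_\cO$.

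For $a\in A$, the equality $a(g)=g$ now shows that $(a\mu-\mu)(\pi)$ is an $\cO$-point of $\mathrm{Z}(\bL)$, whence $a\mu=\mu$. So $\mu(\pi)$ and $n$ are both fixed by $A$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cr}(\ref{it:cr-1})--(\ref{it:cr-2})}

\eqref{it:cr-1} The finiteness of $\bW(\bL)$ follows from Lemma~\ref{lem:irreducible} and Proposition~\ref{prop:finite}. Moreover $\bW(\bL)$ is flat iff $\bN^A$ is flat above $s$. For any stable pair, the map $u\mapsto u\bP^+u^{-1}$ is an $A$-equivariant open immersion $\bU^-\to\Par$. Hence
\begin{equation}
\label{eq:par}
\text{$\Par^A$ is flat at $\bP_k^+$ iff $(\bU^-)^A$ is flat at $1$,}
\end{equation}
and likewise with the signs exchanged.

Suppose that $\bG^A$ is flat above $s$. By complete reducibility, each point of $\Par^A(k)$ is the first member of a stable pair. This pair lifts by Proposition~\ref{prop:general}\eqref{it:gen-1}. By Proposition~\ref{prop:general}\eqref{it:gen-2} and \eqref{eq:par}, $\Par^A$ is flat at that point. The flatness of $\bW(\bL)$ follows from Proposition~\ref{prop:general}\eqref{it:gen-3}.

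Suppose conversely that $\Par^A$ is flat above $s$. After enlarging $R$, both members of a minimal pair lift to $A$-stable parabolic subgroups, and the lifts are opposite since this is an open condition. For any such lift, $(\bU^\pm)^A$ is flat above $s$ by \eqref{eq:par} and Proposition~\ref{prop:general}\eqref{it:gen-2}. If $\bW(\bL)$ is flat, Proposition~\ref{prop:general}\eqref{it:gen-3} applies.

\eqref{it:cr-2} Here $S$ is any reduced locally noetherian scheme. Complete reducibility and the invariants $h$, $w$ are unchanged by extensions of algebraically closed fields. If a minimal pair lifts over a chart $R$, then all geometric fibers of the lift are minimal, by Lemma~\ref{lem:irreducible} and Proposition~\ref{prop:finite}. So the orders of the fibers of $\bW(\bL)$ are given by $w$.

If $\bG^A$ is flat, then $\Par^A$ is flat by \eqref{it:cr-1}, so $h$ is locally constant. Also $\bW(\bL)$ is finite and free, and $\Spec R\to\Spec\cO_{S,s}$ is onto. Thus $w$ takes the same value at $s$ and at its generizations. As this holds for all $s$, the function $w$ is locally constant.

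Conversely, let $h$ and $w$ be locally constant. By the valuative criterion for flatness \cite[IV, 11.8.1]{ega}, we may assume that $S=\Spec R$ with $R$ a complete discrete valuation ring with algebraically closed residue field. The constancy of $h$ implies that $\Par^A$ is flat. A minimal pair of $\bG_k$, seen as a point of $\Par^A\times\Par^A$, is then a specialization of a point of the generic fiber. By \cite[II, 7.1.9]{ega} it lifts after replacing $R$ by an extension which is again a complete discrete valuation ring with algebraically closed residue field. The finite $R$-scheme $\bW(\bL)$ has two fibers of the same order, so it is flat. We conclude by \eqref{it:cr-1}. \qed

\subsection{Reductivity}

The following fact is well known (see \cite{bmr}). We include the argument since we allow outer automorphisms.

\begin{lem}
\label{lem:reductive}
If the action on $\bG_k$ is completely reducible, then $\bG^A$ has reductive fiber.
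\end{lem}

\begin{proof}
We work over $k$. Choose $a_1,\dots,a_r\in A$ with the same common fixed points as $A$ on $\bG$ and on $\Par$. Consider the orbit of $(a_i)$ in $\Aut(\bG_\ad)^r$ under conjugation by $\bG$.

Suppose that conjugation by a cocharacter $\lambda$ takes $(a_i)$ to a limit $(l_i)$. Then the $l_i$ centralize $\lambda$, and $a_i\in\bU l_i$, where $\bU$ is the unipotent radical of $\bP(\lambda)\subset\bG_\ad$. So $\bP(\lambda)$ is $A$-stable. It has an $A$-stable Levi factor $u\bL u^{-1}$, where $\bL$ is the centralizer of $\lambda$ and $u\in\bU(k)$. The element $u^{-1}a_iu\,l_i^{-1}$ of $\bU(k)$ normalizes $\bL$, so it is trivial. Thus $(l_i)$ lies in the orbit of $(a_i)$.

By the Hilbert--Mumford criterion \cite[Theorem~1.4]{kempf} the orbit is closed, hence affine. By \cite{richardson} the reduced stabilizer has reductive neutral component. On this stabilizer, $g\mapsto(g^{-1}a_i(g))_i$ is a homomorphism to $\mathrm{Z}(\bG)^r$ whose kernel has the same $k$-points as $\bG^A$. The claim follows, since a smooth connected normal subgroup of a reductive group is reductive.
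\end{proof}

\section{Actions preserving a Borel pair}
\label{sec:qss}

In \S\S\ref{ss:parabolics}--\ref{ss:normalizer} we assume that $A$ preserves a Borel pair $(\bB,\bT)$ of $\bG$; the case $R=k$ is allowed. Let $\bB^-$ be the opposite Borel subgroup. Then $(\bB,\bB^-)$ is a stable pair with $\bL=\bT$. Its closed fiber is minimal by Lemma~\ref{lem:irreducible}, and $\bQ=(\bT_k^A)^\circ_\red$ is a maximal torus of $\bG_k^A$ with centralizer $\bT_k$.

\subsection{Stable parabolic subgroups}
\label{ss:parabolics}

\begin{lem}
\label{lem:qss-cr}
Every $A$-stable parabolic subgroup $\bP$ of $\bG_k$ is conjugate under $\bG^A(k)$ to one containing $\bT_k$. In particular the action on $\bG_k$ is completely reducible.
\end{lem}

\begin{proof}
By the Bruhat decomposition, the $\bU^+(k)$-orbit of $\bP$ contains a unique parabolic subgroup $\bP_0\supset\bT_k$, which is therefore $A$-stable. The subgroup of $\bU^+_k$ generated by the root subgroups not contained in $\bP_0$ is $A$-stable, and it acts simply transitively on this orbit. So the element of this subgroup which carries $\bP_0$ to $\bP$ is fixed by $A$. Finally, the Levi factor of $\bP_0$ containing $\bT_k$ is $A$-stable.
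\end{proof}

\subsection{Root subgroups}
\label{ss:root-subgroups}

Call two positive roots equivalent if the sums of their $A$-orbits are proportional, that is, if their restrictions to $\bQ$ are proportional. By \cite[\S4.1]{alrr}, which rests on \cite{steinberg}, a class $E$ has one of two forms.
\begin{enumerate}
\item[(I)] It is a single orbit, and its root subgroups commute with one another.
\item[(II)] It is the union of the translates of a triple $\{\alpha,\alpha',\gamma=\alpha+\alpha'\}$, with one triple in each of the components of type $\mathsf{A}_{2n}$ which it meets. The stabilizer of the component of $\alpha$ is $A_\gamma$. It contains $A_\alpha=A_{\alpha'}$ with index $2$, and exchanges $\alpha$ and $\alpha'$.
\end{enumerate}
The positive special roots are the roots $\gamma$ in (II). For $\alpha\in E$, we denote by $w_\alpha$ the longest element of the Weyl group of the subsystem $E\cup-E$.

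The product $\bU_E$ of the root subgroups of $E$ is an $A$-stable subgroup, and multiplication identifies $\prod_E\bU_E$ with $\bU^+$. Hence $(\bU^+)^A\cong\prod_E\bU_E^A$. The same applies to negative roots. For an $R^\times$-valued character $\chi$, let $I(\chi)\subset R$ be the ideal generated by the values of $\chi-1$. Thus $\chi$ is rigid iff $I(\chi)\in\{0,R\}$, iff $R/I(\chi)$ is flat.

\begin{lem}
\label{lem:UE}
The group $\bU_E^A$ is flat at $1$ iff $\chi_\beta$ is rigid for every root $\beta\in E$ which is not exempt. In that case $\bU_E^A$ is isomorphic to $\Spec R[x,y]/(x^2-2y)$ if $E$ contains an exempt root. Otherwise it is an affine line if $\chi_\beta=1$ for some $\beta\in E$, and trivial if not.
\end{lem}

\begin{proof}
The algebras below are positively graded, with $R$ in degree $0$. If such an algebra is flat at the origin, then so is its completion, which is the product of its graded pieces; hence each piece is flat.

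In case (I) we have $\bU_E^A=\bU_\alpha^{A_\alpha}=\Spec R[x]/(I(\chi_\alpha)x)$, and the claim follows.

In case (II), $\bU_E^A$ is the group of fixed points of $A_\gamma$ on $\bU_{\alpha'}\bU_\alpha\bU_\gamma$. Choose $\sigma\in A_\gamma\smallsetminus A_\alpha$ and a generator $X_\alpha$ of the root space of $\alpha$. Set $X_{\alpha'}=\sigma X_\alpha$, $X_\gamma=[X_\alpha,X_{\alpha'}]$ and $c=\chi_\alpha(\sigma^2)$. Then $\sigma X_{\alpha'}=cX_\alpha$ and $\chi_\gamma(\sigma)=-c$. These root vectors identify $\bU_{\alpha'}\bU_\alpha\bU_\gamma$ with the group of unitriangular matrices of size $3$, on which $\sigma$ acts by
\[
\begin{pmatrix}1&x&y\\0&1&z\\0&0&1\end{pmatrix}\mapsto
\begin{pmatrix}1&cz&c(xz-y)\\0&1&x\\0&0&1\end{pmatrix}.
\]
The group $A_\alpha$ scales $x$, $z$, $y$ by $\chi_\alpha$, $\chi_{\alpha'}$, $\chi_\alpha\chi_{\alpha'}$ respectively. Put $I=I(\chi_\alpha)=I(\chi_{\alpha'})$ and $J=I(\chi_\alpha\chi_{\alpha'})$. Then $c-1\in I$, $J\subset I$ and $I(\chi_\gamma)=J+(1+c)$. Eliminating $z=x$, we find
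\[
\bU_E^A=\Spec R[x,y]/\bigl(Ix,\ Jy,\ x^2-(1+c)y\bigr),\qquad\deg x=1,\quad\deg y=2.
\]
The piece of degree $1$ is $R/I$, so flatness forces $I\in\{0,R\}$. If $I=0$, then $\gamma$ is exempt and the algebra is $R[x,y]/(x^2-2y)$, which is flat. If $I=R$, the algebra is $R[y]/(I(\chi_\gamma)y)$.
\end{proof}

\subsection{The normalizer of the torus}
\label{ss:normalizer}

Consider the homomorphism
\[
\partial:\bigoplus_{a\in A}M\to M,\qquad(m_a)_a\mapsto\sum_a(m_a-a^{-1}m_a).
\]
Let $w\in W^A$, choose a representative $n\in\bN(R)$, and set $c_a=a(n)n^{-1}\in\bT(R)$. We define
\[
\psi_w:\ker\partial\to R^\times,\qquad(m_a)_a\mapsto\prod_am_a(c_a).
\]
Replacing $n$ by $tn$ multiplies $c_a$ by $a(t)t^{-1}$, which does not change $\psi_w$. When $A$ is generated by one element $a$, the character $\psi_w$ amounts to $m\mapsto m(c_a)$ on $M^a$.

\begin{lem}
\label{lem:Nw}
The scheme $(\bT n)^A$ is a $\bT^A$-torsor over $\Spec R/I(\psi_w)$. Hence $\bN^A$ is flat above $s$ iff all the $\psi_w$ are rigid.
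\end{lem}

\begin{proof}
View a point $t$ of $\bT$ as a character of $M$. The point $tn$ is fixed iff $t\,a(t)^{-1}=c_a$ for all $a$, that is, iff $t\circ\partial$ is the character $(m_a)_a\mapsto\prod_am_a(c_a)$. This forces $I(\psi_w)$ to vanish. Over $R/I(\psi_w)$ the latter character defines a point of $\Diag(\mathrm{im}\,\partial)$, and $(\bT n)^A$ is the fiber over this point of the faithfully flat homomorphism $\Diag(M)\to\Diag(\mathrm{im}\,\partial)$. Its kernel is $\Diag(M_A)$. Finally, $\bN^A$ is the disjoint union of the $(\bT n)^A$ for $w\in W^A$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:qss}}

\eqref{it:qss-1} Flatness implies (a), by Proposition~\ref{prop:general}\eqref{it:gen-1}. Given any lift as in (a), flatness is equivalent to (b) and (c), by Proposition~\ref{prop:general}\eqref{it:gen-2}--\eqref{it:gen-3} and Lemmas~\ref{lem:UE} and~\ref{lem:Nw}.

For the last assertion we may assume that $\bG$ is adjoint, with Lie algebra $\fg$. Then $M_A$ is free, with a basis indexed by the orbits of simple roots. If (a) holds, we have
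\[
(\fg^*)_A\cong(M_A\otimes R)\oplus\bigoplus_{\alpha\in\Roots/A}R/I(\chi_\alpha).
\]
This module is free iff all the $\chi_\alpha$ are rigid. An exempt root $\gamma$ has $\chi_\gamma(\sigma)=-1$, so $\chi_\gamma$ is rigid when $p\neq2$. For a nonexceptional action, freeness is therefore equivalent to (b).

It remains to show that freeness implies (a). If $(\fg^*)_A$ is free, then $\fg^A\to\fg_k^A$ is onto. By \cite[Proposition~6.1]{alrr}, the image in $M_A$ of a nonspecial root is $W^A$-conjugate to a basis vector, and the image of a special root is twice such an element. As the action is not exceptional, no root vanishes on $\Lie(\bT_k)^A=\Hom(M_A,k)$. So there is $X\in\Lie(\bT_k)^A$ on which no root vanishes. Lift it to $\tilde X\in\fg^A$.

The triples $(\bB',\bT',X')$, with $(\bB',\bT')$ a Borel pair and $X'\in\Lie(\bT')$, form a smooth scheme of the same relative dimension as $\fg$. Its projection to $\fg$ is $A$-equivariant. It is \'etale at $(\bB_k,\bT_k,X)$, because $\fg_k=\Lie(\bT_k)+[\fg_k,X]$. By Hensel's lemma this triple has a unique lift above $\tilde X$, and by uniqueness the lift is fixed by $A$. This proves (a).

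\eqref{it:qss-2} A flat $\bG^A$ is smooth above $s$ iff $\bG_k^A$ is smooth at $1$. By \eqref{eq:cell}, this means that $\bT_k^A$ and the closed fibers of the $\bU_E^A$ (for positive and negative roots) are smooth. Now apply Lemma~\ref{lem:UE}.

\eqref{it:qss-3} Take $R=k$. By Lemmas~\ref{lem:qss-cr} and~\ref{lem:reductive}, $\bH=(\bG^A)^\circ_\red$ is reductive, with maximal torus $\bQ$. So $\bT^A(k)\cap\bH(k)=\bQ(k)$. The group $\bN^A(k)$ normalizes $\bQ$ and meets all components of $\bG^A$. By Lemma~\ref{lem:Nw}, its image in $W$ is $W'=\{w\in W^A:\psi_w=1\}$. We obtain an exact sequence
\[
1\to\pi_0(\bT^A)\to\pi_0(\bG^A)\to W'/W(\bH,\bQ)\to1.
\]
By \eqref{eq:cell} and Lemma~\ref{lem:UE}, the positive roots of $\bH$ correspond to the classes $E$ containing a root $\alpha$ with $\chi_\alpha=1$. The corresponding reflection is represented in the Levi subgroup of $\bG$ with roots $E\cup-E$, and it sends $E$ to $-E$. So it equals $w_\alpha$. Since $\bT^A$ is connected iff the torsion of $M_A$ is a $p$-group, the claim follows. \qed

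\begin{cor}
\label{cor:converse}
Assume that $A$ preserves a pinning of $\bG_k$. Then $\bG^A$ is flat above $s$ iff $A$ preserves a pinning of $\bG$ after enlarging $R$.
\end{cor}

\begin{proof}
Sufficiency is \cite[Theorem~1.1(1)]{alrr}. If $\bG^A$ is flat above $s$, the Borel pair of the pinning lifts by Theorem~\ref{thm:qss}. A simple root $\alpha$ is not special, so $\chi_\alpha$ is rigid. It is trivial modulo $\fm$, hence trivial. Choose a generator of one root space in each orbit of simple roots. The translates of these generators form an $A$-stable pinning.
\end{proof}

\section{Finite groups of automorphisms}
\label{sec:finite}

In \S\S\ref{ss:reduction}--\ref{ss:exceptional} we assume that condition (i) of Theorem~\ref{thm:finite} holds over $R$.

\subsection{Reduction to simple adjoint groups}
\label{ss:reduction}

Write $\bG_\ad=\prod_i\bG_i$ as a product of simple factors. Let $\Gamma_i\subset\Aut(\bG_i)$ be the image of the stabilizer of $\bG_i$. Then
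\begin{equation}
\label{eq:product}
\bG_\ad^A\cong\prod_i\bG_i^{\Gamma_i},
\end{equation}
where $i$ runs over representatives of the orbits of $A$.

Each $p$-element of $\Gamma_i$ lifts to a $p$-element of $\bar A$, so it preserves a pinning of $\bG_i$. An inner automorphism preserving a pinning is trivial. Hence each $p$-subgroup of $\Gamma_i$ embeds in the automorphism group of a connected Dynkin diagram. It is therefore cyclic, and so it preserves a pinning.

It follows that a Sylow $p$-subgroup $\Pi$ of $\bar A$ preserves a pinning of $\bG_\ad$. Indeed, choose a factor in each $\Pi$-orbit, choose a pinning of it preserved by its stabilizer in $\Pi$, and take the translates of these pinnings.

\begin{lem}
\label{lem:adjoint}
The morphism $\bG^A\to\bG_\ad^A$ is flat at every $k$-point.
\end{lem}

\begin{proof}
Let $\bZ$ be the center of $\bG$, and $\bZ_\sconn$ that of the simply connected cover $\bG_\sconn$ of $\bG_\ad$. Fix $x\in\bG^A(k)$. Let $R'$ be the completed local ring of $\bG_\ad^A$ at the image of $x$, and let $g\in\bG_\ad^A(R')$ be the tautological point. It suffices to lift $g$ to $\bG^A(R')$ after enlarging $R'$. The fiber of our morphism over $g$ is then isomorphic to $\bZ^A_{R'}$, which is flat.

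The morphism $\bG_\sconn^\Pi\to\bG_\ad^\Pi$ is faithfully flat by \cite[Proposition~6.8]{alrr}. After enlarging $R'$ we may thus lift $g$ to $\tilde g\in\bG_\sconn(R')^\Pi$. The cocycle $z(a)=\tilde g^{-1}a(\tilde g)$ of $\bar A$ takes values in the torsion abelian group $\bZ_\sconn(R')$, and it is trivial on $\Pi$. Restriction to $\Pi$ is injective on the $p$-primary part of $\mathrm{H}^1(\bar A,\bZ_\sconn(R'))$. After multiplying $\tilde g$ by a central element, we may therefore assume that the values of $z$ have order prime to $p$.

Choose a multiplicative section $k^\times\to(R')^\times$: the Teichm\"uller section, or a coefficient field if $p=1$. It induces an $A$-equivariant section $\tau:\bZ(k)\to\bZ(R')$, whose image contains all elements of finite order prime to $p$. Let $g_1\in\bG(R')$ be the image of $\tilde g$, and let $y\in\bZ(k)$ be such that $g_2=g_1\tau(y)$ reduces to $x$. The elements $g_2^{-1}a(g_2)$ lie in the image of $\tau$ and reduce to $1$. So $g_2$ is an $A$-fixed lift of $g$.
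\end{proof}

Consequently, if $\bG_\ad^A$ is flat above $s$ then so is $\bG^A$, and if $\bG^A$ is flat at $1$ then so is $\bG_\ad^A$. Also $(\bG_k^A)^\circ_\red\to(\bG_{\ad,k}^A)^\circ_\red$ is surjective, with central kernel of multiplicative type. So $\bG^A$ has reductive fiber iff $\bG_\ad^A$ does.

\subsection{Nonexceptional factors}

\begin{prop}
\label{prop:nonexceptional}
If the action of $\Gamma_i$ on $\bG_i$ is not exceptional, then $\bG_i^{\Gamma_i}$ is smooth above $s$ and has reductive fiber.
\end{prop}

\begin{proof}
We drop the index $i$, and now let $\Pi$ be a Sylow $p$-subgroup of $\Gamma$. It preserves a pinning, with torus $\bT$. No root is special for $\Pi$: this is the hypothesis if $p=2$, and is clear otherwise. We use the following remark twice.
\begin{itemize}
\item[$(*)$] If $\Gamma$ acts by affine transformations on an affine space over $k$, and $\Pi$ has a fixed point, then so does $\Gamma$.
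\end{itemize}
Indeed, the $\Gamma$-orbit of this point has cardinality prime to $p$, so it has a barycenter.

Since $\bG$ is adjoint, $M_\Pi$ is torsion-free, and $\bG^\Pi$ is smooth by \cite[Theorem~1.1(3)]{alrr}. Let $C\to C/I$ be a small extension of artinian local $R$-algebras with residue field $k$, and let $g\in\bG^\Gamma(C/I)$. The lifts of $g$ to $\bG(C)$ form an affine space over $k$ on which $\Gamma$ acts affinely. By smoothness of $\bG^\Pi$ and $(*)$, one of them is $\Gamma$-fixed. Thus $\bG^\Gamma$ is smooth above $s$.

By Lemma~\ref{lem:reductive} it remains to show that the action on $\bG_k$ is completely reducible. Let $\bP\subset\bG_k$ be a $\Gamma$-stable parabolic subgroup. By Lemma~\ref{lem:qss-cr} applied to $\Pi$, we may conjugate the pinning so that $\bT_k\subset\bP$. Let $\bU=\bU_0\supset\bU_1\supset\cdots$ be the canonical filtration of the unipotent radical of $\bP$. Each $\bU_j$ is a product of root subgroups, and each $\bU_j/\bU_{j+1}$ is a vector space on which automorphisms of $\bP$ act linearly \cite[XXVI, 2.1]{sga3}.

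The root subgroups in a $\Pi$-orbit commute. Grouping them by orbits, we obtain $\Pi$-equivariant sections of the maps of varieties $\bU\to\bU/\bU_j$. The set $X$ of Levi factors of $\bP$ is a $\bU(k)$-torsor, and the Levi factor containing $\bT_k$ is a $\Pi$-fixed point of it. Hence each $\Pi$-fixed point of $X/\bU_j(k)$ lifts to a $\Pi$-fixed point of $X/\bU_{j+1}(k)$. The fibers of $X/\bU_{j+1}(k)\to X/\bU_j(k)$ are affine spaces. By $(*)$ and induction on $j$, the group $\Gamma$ has a fixed point in $X$.
\end{proof}

\subsection{Exceptional factors}
\label{ss:exceptional}

In this subsection $p=2$. For a perfect symmetric bilinear form $\beta$ on $R^m$, with $m\geq1$, we write $\mathrm{O}(\beta)$ for its group scheme of isometries. We call a form \emph{residually alternating} if it is alternating modulo $\fm$.

\begin{lem}
\label{lem:forms}
\leavevmode
\begin{enumerate}
\item\label{it:forms-1}
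Suppose that $\beta$ is not residually alternating, resp.\ is alternating. Then $\mathrm{O}(\beta)$ is flat above $s$. After enlarging $R$, any given symmetric, resp.\ alternating, form congruent to $\beta$ modulo $\fm$ equals $\beta(f\cdot,f\cdot)$ for some $f\equiv1\pmod\fm$.
\item\label{it:forms-2}
If $\beta$ is residually alternating and $\mathrm{O}(\beta)$ is flat at $1$, then $\beta$ is alternating.
\item\label{it:forms-3}
$\mathrm{O}(\beta)$ has reductive fiber iff $m$ is odd or $\beta$ is residually alternating.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{it:forms-1} Over $k$, every perfect nonalternating symmetric form has an orthonormal basis, and every perfect alternating form has a symplectic basis. So the orbit of $\beta_k$ under $\mathrm{GL}_m$ is open in the affine space of symmetric, resp.\ alternating, forms. The orbit map is then flat over $k$. By the fiberwise criterion, the orbit map of $\beta$ is flat at all $k$-points. Both claims follow, the second by Lemma~\ref{lem:flat}\eqref{it:flat-1}.

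\eqref{it:forms-2} The closed fiber is $\mathrm{Sp}_m$, so $\mathrm{O}(\beta)$ is smooth at $1$, and its Lie algebra surjects onto that of the fiber. This Lie algebra identifies with the module of bilinear forms $\delta$ such that $\delta+{}^{\mathrm t}\delta=0$. Over $k$ it contains a form with $\delta(v,v)\neq0$ for some $v$. Lifting it gives $2=0$ in $R$.

Next, choose a cocharacter of $\mathrm{Sp}_{m,k}$ with weights $\pm1$ on $k^m$, and lift it by Lemma~\ref{lem:lift}. The two weight spaces of the lift are totally isotropic. Since $2=0$, the form $\beta$ is alternating.

\eqref{it:forms-3} Let $\beta_k$ be nonalternating. There is a unique $v\in k^m$ with $\beta(x,x)=\beta(x,v)^2$ for all $x$, namely the sum of the vectors of an orthonormal basis. It is fixed by all isometries, and $\beta(v,v)=m$. If $m$ is odd, the reduced fiber is $\mathrm{Sp}(v^\perp)$. If $m$ is even, the maps $x\mapsto x+t\beta(x,v)v$ form a central additive subgroup of the reduced fiber.
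\end{proof}

Now consider an exceptional factor $\bG_i=\mathrm{PGL}(V)$, with $V$ free of rank $2n+1$, and write $\Gamma=\Gamma_i$. By \S\ref{ss:reduction}, the subgroup $\Gamma_0$ of inner automorphisms has odd order, and $\Gamma=\Gamma_0\rtimes\langle\sigma\rangle$ for a pinned outer involution $\sigma$. By \cite[\S2.3.1]{alrr} we have $\sigma(g)=(g^*)^{-1}$, where $*$ is the adjunction for a perfect symmetric form $b$ on $V$.

The preimage $\Lambda\subset\mathrm{SL}(V)$ of $\Gamma_0$ is a group of odd order, stable under $*$. The algebra $R[\Lambda]$ is a product of matrix algebras of odd size. So $V$ is the direct sum of its isotypic components $V_\rho=\rho\otimes F_\rho$, where each $\rho$ has odd rank. The conditions of Theorem~\ref{thm:finite}\eqref{it:fin-3} are the following.
\begin{itemize}
\item[(F)] On each $V_\rho$ on which $b$ is residually alternating, $b$ is alternating.
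\item[(R)] On each $V_\rho$ of even rank, $b$ is residually alternating.
\end{itemize}

\begin{prop}
\label{prop:exceptional}
The group $\bG_i^\Gamma$ is flat at $1$ iff it is flat above $s$, iff {\rm(F)} holds. It has reductive fiber iff {\rm(R)} holds. Both conditions hold if $\Gamma$ is cyclic.
\end{prop}

\begin{proof}
\emph{Step 1. The centralizer of $\Lambda$ in $\mathrm{O}(b)$.} The involution $*$ preserves the algebra $\End_\Lambda(V)=\prod_\rho\End(F_\rho)$, and permutes its factors by an involution $\rho\mapsto\rho^*$. If $\rho\neq\rho^*$, then $b$ vanishes on $V_\rho$.

If $\rho=\rho^*$, then $b$ is perfect on $V_\rho$, and $*$ preserves both $\End(\rho)$ and $\End(F_\rho)$. By the Skolem--Noether theorem, $b|_{V_\rho}=b'\otimes b_\rho$ for perfect forms $b'$ on $\rho$ and $b_\rho$ on $F_\rho$. We have ${}^{\mathrm t}b'=\epsilon b'$ with $\epsilon^2=1$, and taking determinants gives $\epsilon=1$. So $b'$ and $b_\rho$ are symmetric. Having odd rank, $b'$ is not residually alternating. Hence $b|_{V_\rho}$ is alternating, or residually alternating, iff $b_\rho$ is.

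The centralizer $\bK$ of $\Lambda$ in $\mathrm{O}(b)$ is the product of general linear groups and of the groups $\mathrm{O}(b_\rho)$ for $\rho=\rho^*$. By Lemma~\ref{lem:forms}, it is flat at $1$ iff (F) holds, and it has reductive fiber iff (R) holds.

\emph{Step 2. Comparison with $\bG_i^\Gamma$.} As $V$ has odd rank, $\mathrm{O}(b)=\mu_2\times\mathrm{SL}(V)^\sigma$. As $\sigma$ acts on $\mu_{2n+1}$ by inversion, $\mathrm{SL}(V)^\sigma\to\mathrm{PGL}(V)^\sigma$ is an isomorphism. The preimage of $\bG_i^\Gamma$ in $\mathrm{O}(b)$ is therefore isomorphic to $\mu_2\times\bG_i^\Gamma$. It is the disjoint union, over the characters $z:\Lambda\to\mu_{2n+1}(R)$, of the schemes
\[
\bK_z=\{g\in\mathrm{O}(b):gx=z(x)xg\text{ for all }x\in\Lambda\}.
\]
Since $\bK_1=\bK$, this proves the claims on flatness at $1$ and on reductivity.

\emph{Step 3. The other components.} Assume (F), and let $\bar g\in\bK_z(k)$. By Lemma~\ref{lem:flat}\eqref{it:flat-3} we must lift $\bar g$. Averaging over $\Lambda$, we find a lift $g\in\mathrm{GL}(V)$ with $gx=z(x)xg$ for all $x\in\Lambda$. Since $\bar g$ is an isometry we have $z(x^*)=z(x)$. It follows that $u=g^*g$ commutes with $\Lambda$. Moreover $u^*=u$ and $u\equiv1\pmod\fm$.

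We claim that, after enlarging $R$, we have $u=f^*f$ for some $f\in\End_\Lambda(V)$ with $f\equiv1\pmod\fm$. On a pair of factors exchanged by $*$, where $u=(u_1,u_1^*)$, take $f=(u_1,1)$. On a factor with $\rho=\rho^*$, apply Lemma~\ref{lem:forms}\eqref{it:forms-1} to the form $b_\rho(u\cdot,\cdot)$. For this we must check that this form is alternating whenever $b_\rho$ is. In that case $b$ is residually alternating on the isotypic component $gV_\rho$, hence alternating on it by (F). So $b(u\cdot,\cdot)=b(g\cdot,g\cdot)$ is alternating on $V_\rho$, as required. This proves the claim, and $gf^{-1}\in\bK_z(R)$ lifts $\bar g$.

\emph{Step 4. Cyclic groups.} If $\Gamma$ is cyclic, then $\Gamma_0$ is generated by an element of $\mathrm{PGL}(V)^\sigma$, hence by the image of an isometry $t\in\mathrm{SL}(V)^\sigma$ of odd order. The $V_\rho$ are the eigenspaces of $t$, and $b$ pairs the eigenvalue $\zeta$ with $\zeta^{-1}$. So $b$ vanishes on each $V_\rho$ except for the eigenspace for $1$, on which it is perfect of odd rank. Thus (F) and (R) hold.
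\end{proof}

\subsection{Proof of Theorem~\ref{thm:finite}}

Assume (i). By \eqref{eq:product}, the consequences of Lemma~\ref{lem:adjoint}, and Propositions~\ref{prop:nonexceptional} and~\ref{prop:exceptional}, we obtain \eqref{it:fin-3} and the first assertion of \eqref{it:fin-2}. Applying this to the cyclic subgroups of $A$, which also satisfy (i), we obtain (ii).

For the smoothness criterion in \eqref{it:fin-2} we work over $k$. Let $\bL$ be the centralizer of a maximal torus $\bQ$ of $\bG^A$. The group $(\bG_\ad^A)^\circ$ is smooth and reductive, and the image of $\bQ$ is a maximal torus of it, hence its own centralizer. Therefore $(\bL^A)^\circ\subset\bQ\cdot\mathrm{Z}(\bG)\subset\mathrm{Z}(\bL)$. The groups $(\bU^\pm)^A$ are the same for $\bG$ and $\bG_\ad$, so they are smooth. By \eqref{eq:cell}, $\bG^A$ is smooth iff $\mathrm{Z}(\bL)^A$ is smooth, which is the stated condition.

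Finally assume (ii), and let the image of $a\in A$ in $\bar A$ have $p$-power order. We may assume $p>1$. Let $\bL\subset\bG_k$ be the centralizer of a maximal torus $\bQ$ of $\bG_k^a$. As $\bG^a$ has reductive fiber, $(\bL^a)^\circ_\red=\bQ$. By \cite[Theorem~7.2]{steinberg}, $a$ stabilizes a Borel subgroup of $\bL$. Suppose that its unipotent radical is nontrivial. Then $a$ acts linearly, with $p$-power order, on the last nontrivial term of its canonical filtration. So $a$ fixes a line in it, which is a contradiction.

Thus $\bL$ is a torus, and a minimal pair provides an $a$-stable Borel pair of $\bG_k$. The characters $\chi_\alpha$ have $p$-power order and values in $k^\times$, so they are trivial. Hence $a$ preserves a pinning of $\bG_k$. By Corollary~\ref{cor:converse}, it preserves a pinning of $\bG$ after enlarging $R$. As $\bar A$ is finite, finitely many enlargements give (i). \qed

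\section{Complements}
\label{sec:complements}

\subsection{Examples}

Neither invariant can be omitted from Theorem~\ref{thm:cr}\eqref{it:cr-2}, and the exceptional case of Theorem~\ref{thm:finite} is really different.

\begin{ex}
Let $\Z$ act on $\mathrm{PGL}_2$ over $\Z_3$ through conjugation by $\diag(2,1)$. Then $\Par^A$ consists of three sections, so $h$ is constant. But $w$ equals $1$ at the generic point and $2$ at the closed point, and $\bG^A$ is not flat.
\end{ex}

\begin{ex}
Let $\sigma$ be the automorphism of $\mathrm{SL}_3$ over $\Z_2$ which preserves the standard Borel pair and acts on simple root vectors by $X_\alpha\mapsto X_{\alpha'}\mapsto-X_\alpha$. Both fibers of $\bG^\sigma$ are connected of dimension $3$, and $w=2$ at both points. However $\chi_\alpha(\sigma^2)=-1$, so $\chi_\alpha$ is not rigid and $\bG^\sigma$ is not flat. The failure is detected by $h$, although dimensions and components do not see it.
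\end{ex}

\begin{ex}
Let $\omega$ be a primitive cube root of unity. Over $\Z_2[\omega]$, the standard pinned involution of $\mathrm{PGL}_3$ and conjugation by $\diag(\omega,1,\omega)$ generate a group $A\cong\mathfrak{S}_3$ satisfying condition (i). Every cyclic subgroup therefore has flat fixed points. But one isotypic component is a hyperbolic plane, on which $b$ is residually alternating without being alternating. So $\bG^A$ is not flat.
\end{ex}

\subsection{Proof of Theorem~\ref{thm:cr}(\ref{it:cr-3})}

Let $R=\mathbb{C}[\![\pi]\!]$, and consider the following elements of $\mathrm{GL}_4(R)$:
\[
t_0=\diag(1,-1,3,-3),\qquad t_1=\diag(1,\pi-1,3,-3),
\]
\[
m_0=\begin{pmatrix}3&1&1&0\\1&3&0&1\\\pi&0&3&0\\0&\pi&0&3\end{pmatrix},\qquad
m_1=\begin{pmatrix}3&1&\pi&0\\1&3&0&1\\1&0&3&0\\0&\pi&0&3\end{pmatrix}.
\]
We have $t_0\equiv t_1\pmod\pi$. We also have $m_1=dm_0d^{-1}$, where $d=\diag(1,1,\pi^{-1},1)$ commutes with $t_0$ and $t_1$. Let $\mathbf{C}_{ij}$ be the common centralizer of $t_i$ and $m_j$ in $\mathrm{PGL}_{4,R}$. Let $\bT$ be the diagonal torus, and $\tau$ the permutation matrix of $(1\,2)(3\,4)$.

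On both geometric fibers, the centralizer of $t_0$ in $\mathrm{PGL}_4$ is $\bT\sqcup\bT\tau$. The centralizer of $t_1$ on the geometric generic fiber is $\bT$, since $t_1$ has distinct eigenvalues and nonzero trace. On both fibers the diagonal entries of $m_j$ are nonzero, and its nonzero off-diagonal entries form a connected graph. So no nontrivial element of $\bT$ centralizes $m_j$. The element $\tau$ commutes with $m_0$. No element of $\bT\tau$ centralizes $m_1$ modulo $\pi$, because $\tau$ does not preserve the positions of its nonzero entries.

All fibers are reduced, as the characteristic is $0$. We conclude that $\mathbf{C}_{00}$ is the constant group $\{1,\tau\}$ and that $\mathbf{C}_{11}$ is trivial. On the other hand $\mathbf{C}_{10}$ has trivial generic fiber and a closed fiber of order $2$, so it is not flat.

Let the free group on two generators act on $\mathrm{PGL}_4\times\mathrm{PGL}_4$ by conjugation, in two ways. In the first action the generators act through $(t_0,t_1)$ and $(m_0,m_1)$. In the second they act through $(t_0,t_1)$ and $(m_1,m_0)$. Over the generic point these actions are conjugate under $(d,d^{-1})$. Over the closed point they are intertwined by the exchange of the two factors. The first has fixed points $\mathbf{C}_{00}\times\mathbf{C}_{11}$, which is flat. The second has fixed points $\mathbf{C}_{01}\times\mathbf{C}_{10}$, which is not flat by Lemma~\ref{lem:flat}\eqref{it:flat-2}. \qed

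\end{document}
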